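\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cOb}{\mathcal{O}b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
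\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\ob}{ob}

\begin{document}

\title[Deformations and frames]{Deformations and frames: a short proof of
Osserman's local-to-global theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman described the tangent and obstruction spaces of a geometric
deformation stack through the cohomology of its sheaves of automorphisms,
first-order deformations and local obstructions. We give a short proof of
his theorem under the original hypotheses. We remove automorphisms by
attaching a frame to each germ of a deformation, with no compatibility
between different points. Framed deformations form a sheaf, and the theorem
follows from one long exact sequence and one torsor, without Picard
categories, gerbes or hypercovers. The argument also produces a two-term
complex governing any locally unobstructed problem.
\end{abstract}

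\maketitle
\tableofcontents

\section{Introduction}

When a deformation problem on a scheme $X$ can be restricted to open
subsets, it is natural to ask how its tangent and obstruction spaces are
assembled from local data. If deformations have no automorphisms, their
isomorphism classes form a sheaf, and the elementary arguments of
Schlessinger \cite{Sch} give the answer. Osserman \cite{Oss} found the
answer in general, by means of a calculus of categorical additions and
$2$-cocycles. We show that the general case can be reduced directly to the
case without automorphisms.

\subsection{Statements}

Deformations of a vector bundle illustrate the idea. Choose a basis of each
stalk of the bundle, and say that a deformation is framed if each of these
bases has been lifted to it. Nothing is required to vary continuously with
the point. Consequently every global deformation can be framed, while an
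automorphism preserving the frames must be the identity. We will construct
frames with these two properties for an arbitrary problem, including one
whose deformations are not locally trivial.

The setting is that of Osserman's {\bf gd-stacks}, recalled in
\S\ref{sec:gd-defs}. A gd-stack on $X$ has a sheaf $\cA$ of infinitesimal
automorphisms and a sheaf $\cT$ of local first-order deformations. The main
theorem is the following \cite[Theorem 1.1.1]{Oss}.

\begin{thm}[Osserman]\label{main-desc}
For every gd-stack $\cS$ on $X$, with tangent space $T_{\cS}$, there is an
exact sequence of $k$-vector spaces
$$0 \to H^1(X,\cA) \to T_{\cS} \to H^0(X,\cT) \to H^2(X,\cA).$$
If $\cOb$ is a local obstruction sheaf for $\cS$, then $\cS$ has a
successive obstruction theory with values in
$$H^0(X,\cOb), \qquad H^1(X,\cT), \qquad H^2(X,\cA)/H^0(X,\cT).$$
\end{thm}

The quotient denotes the cokernel of the last map in the sequence. We also
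prove the application to hulls \cite[Theorem 1.1.2]{Oss}. In it, module
structures are understood to extend the given $k$-linear structures.

\begin{thm}[Osserman]\label{main-rep}
Let $\cS$ be a gd-stack on $X$, and let $F$ be the functor of isomorphism
classes of its objects over $X$.
\begin{enumerate}
\item[(i)] $F$ satisfies {\rm (H1)} and {\rm (H2)}. It satisfies {\rm (H4)}
exactly when $\Aut(\eta) \to \Aut(\eta|_A)$ is onto for all tiny extensions
$A' \to A$ and all $\eta \in \cS(X,A')$.
\item[(ii)] Suppose $X$ is proper and $\cA,\cT$ are coherent
$\cO_X$-modules. Then $F$ satisfies {\rm (H3)} and has a hull $R$.
\item[(iii)] Suppose also that $\cOb$ is a coherent local obstruction
sheaf. Then
\begin{multline*}
h^0(X,\cT)+h^1(X,\cA)-h^0(X,\cOb)-h^1(X,\cT)-h^2(X,\cA)\\
\leq \dim R-\dim\Lambda \leq \dim T_{\cS}.
\end{multline*}
When $\Lambda$ is regular and equality holds on the left, $R$ is a local
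complete intersection. When $h^0(X,\cOb)$, $h^1(X,\cT)$ and
$$\dim T_{\cS}+h^2(X,\cA)-h^1(X,\cA)-h^0(X,\cT)$$
all vanish, $R$ is a power series ring over $\Lambda$, hence smooth.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{main-desc} rests on two facts about the sheaf
$\cF$ of framed first-order deformations. First, there is an exact sequence
$$0 \to \cA \to \cC \to \cF \to \cT \to 0$$
with $\cC$ flasque, and $T_{\cS}$ is the cokernel of $\cC(X)\to\cF(X)$.
Second, if an object lifts locally over a small extension with kernel $I$,
its framed lifts form a torsor under $\cF\otimes I$. A single long exact
sequence then yields the description of $T_{\cS}$ and splits the class of
this torsor into the second and third obstructions.

We compare this with the existing arguments. The proof in \cite{Oss} puts
a coherently associative and commutative addition on the category of
first-order deformations, lets it act on categories of lifts, and identifies
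the automorphisms of every lift with $\cA\otimes I$
\cite[\S\S 2.4, 2.5, 3.1]{Oss}. It then constructs a $2$-cocycle, checks
that its class is well defined, functorial and additive \cite[\S 3.2]{Oss},
and compares hypercover cohomology with sheaf cohomology
\cite[Appendix B]{Oss}. Osserman also sketches a variant using the
classification of gerbes \cite[IV.3.4.2]{Gir}. That variant avoids
hypercovers, but it still needs the identification of automorphisms and the
additivity of the gerbe class. None of these steps occurs below. We add only
elements of sheaves, and $H^2(X,\cA)$ appears only as $H^1(X,\cC/\cA)$.

Many of our ingredients are classical. Lemma \ref{lem:rim} is Rim's form of
homogeneity \cite{Rim}, and \S\ref{sec:linear} is Schlessinger's; see
\cite{TV} and \cite[\S 2]{Wis1} for later accounts of this local theory. The
objects $u_E$ of \S\ref{sec:frames} are the first step in Schlessinger's
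construction of a hull. Removing automorphisms by extra structure is a
standard device, as in the framed deformations of \cite{Kis}, and $\cC$ is
Godement's sheaf of discontinuous sections \cite[II.4.3]{God}. Passing from
a gerbe to a torsor under a quotient of an acyclic sheaf is also familiar
\cite{Stacks}. Our four-term sequence is related to Deligne's presentation
of Picard stacks by two-term complexes \cite[\S 1.4]{Del}, although we do
not use that theory. Wise \cite{Wis2} simplifies the deformation theory of
rings in another way, by refining the topology. To our knowledge, what is
new here is the construction of pointwise frames for a general gd-stack,
and the resulting proof.

\subsection*{A word on prerequisites}

No result of \cite{Oss} is used. For Theorem \ref{main-desc} we need the
long exact cohomology sequence, the vanishing of the higher cohomology of
flasque sheaves \cite[III.2.5]{Har}, and the following standard description
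of $H^1$ \cite[III.3.5.4]{Gir}. A torsor $\cP$ under an abelian sheaf $\cG$
has a class $[\cP]\in H^1(X,\cG)$, which vanishes exactly when $\cP$ has a
global section. If a map of torsors $\cP\to\cP'$ is equivariant for
$\cG\to\cG'$, then $[\cP]$ maps to $[\cP']$. Theorem \ref{main-rep} uses in
addition Schlessinger's theorem and basic commutative algebra. As in
\cite{Oss}, categories are small, and we use the axiom of choice.

\subsection{Review of Schlessinger}

Let $\Lambda$ be a complete Noetherian local ring with residue field $k$,
and $\Art(\Lambda,k)$ the category of local Artin $\Lambda$-algebras with
residue field $k$. A bar denotes reduction to $k$, and tensor products are
over $k$. For a finite-dimensional vector space $V$, put $k[V]=k\oplus V$
with $V^2=0$ and with $\Lambda$ acting through $k$. For $V=k$ this is
$k[\epsilon]$. Note that $k[V\oplus W]=k[V]\times_k k[W]$.

A surjection $A'\to A$ with kernel $I$ is {\bf small} if $\fm_{A'}I=0$, and
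{\bf tiny} if $I$ is moreover principal. A {\bf morphism} from it to a small
extension $B'\to B$ with kernel $J$ is a map $\vp:A'\to B'$ with
$\vp(I)\subseteq J$.

For a functor $F$ from $\Art(\Lambda,k)$ to sets, with $F(k)$ a point,
consider the map
\begin{equation}\label{eq:schl}
F(B_1\times_B B_2)\to F(B_1)\times_{F(B)}F(B_2).
\end{equation}
Condition (H1) asks that it be onto when $B_2\to B$ is tiny, and (H2) that it
be bijective when $B_2\to B$ is $k[\epsilon]\to k$. Condition (H3) asks that
$F(k[\epsilon])$ have finite dimension, and (H4) that \eqref{eq:schl} be
bijective when the two maps $B_i\to B$ are the same tiny extension.

A {\bf hull} is a complete Noetherian local $\Lambda$-algebra $R$ with
residue field $k$, together with a map $h_R=\Hom_\Lambda(R,-)\to F$ which is
bijective on $k[\epsilon]$ and smooth. Smoothness means that
$h_R(A')\to h_R(A)\times_{F(A)}F(A')$ is onto for each surjection $A'\to A$.
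Schlessinger's theorem \cite[Theorem 2.11]{Sch} states that a hull exists if
and only if (H1), (H2) and (H3) hold.

\section{Deformation stacks}

In this section we recall the axioms for a deformation stack, derive the
linear algebra we need, and define frames.

\subsection{Definitions}

We reverse the arrows of \cite{Oss}, so that arrows between objects point in
the same direction as ring maps.

\begin{defn}
A {\bf deformation stack} is a category $\cD$ over $\Art(\Lambda,k)$, with
fibers $\cD(B)$, satisfying the following conditions.
\begin{enumerate}
\item[(D1)] For $b\in\cD(B)$ and $f:B\to B'$, there is an arrow
$b\to f_*b$ over $f$. We also write $b|_{B'}$ for $f_*b$.
\item[(D2)] For any arrow $a\to b$ over $f$, composition with it is a
bijection from arrows $b\to c$ over $g$ to arrows $a\to c$ over $gf$.
\item[(D3)] $\cD(k)$ has an object $\zeta$, and exactly one arrow from any
object to any other.
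\item[(D4)] If $B_2\to B$ is onto and $B_1\to B$ is arbitrary, the functor
$$\cD(B_1\times_B B_2)\to\cD(B_1)\times_{\cD(B)}\cD(B_2)$$
is an equivalence. The target is the groupoid of pairs $(b_1,b_2)$ equipped
with an isomorphism $b_1|_B\cong b_2|_B$.
\end{enumerate}
\end{defn}

Conditions (D1) and (D2) say that $\cD$ is cofibered in groupoids; in
particular, an arrow over an isomorphism is an isomorphism. Automorphism
groups are always taken in the fibers.

\begin{lem}\label{lem:rim}
The object $\zeta$ is final in $\cD$. Any diagram $b_1\to b\leftarrow b_2$
over $B_1\to B\twoheadleftarrow B_2$ can be completed to a commutative square
lying over the fiber product square of $B_1\times_B B_2$, and every such
completion is cartesian.
\end{lem}

\begin{proof}
Each ring has a unique map to $k$, so the first claim follows from
(D1)--(D3). The diagram defines an object of the target in (D4), and a
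completion with vertex $d$ amounts to an isomorphism of the image of $d$ with
this object. Hence completions exist, and any two are uniquely isomorphic.
Now let $w$ have compatible arrows to $b_1$ and $b_2$. These determine a ring
map $h$ to $B_1\times_B B_2$. By (D2) we may replace $w$ by $h_*w$, which is
then a second completion. This gives the unique factorization through $d$.
\end{proof}

In particular $\cD$ has finite products, and an object over $B_1\times_k B_2$
is the product of its two pushforwards.

\subsection{Linear structure}\label{sec:linear}

All the linearity in this paper comes from the next two lemmas, which are
versions of \cite[2.10 and 2.17]{Sch}. Presheaves and sheaves are on a fixed
topological space.

\begin{lem}\label{lem:linear}
Let $G$ be a functor from finite-dimensional $k$-vector spaces to sets, or to
presheaves of sets, which preserves finite products (including the empty
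one). Then $G(V)$ has a $k$-linear structure, and $G(V)\cong G(k)\otimes V$
naturally in $V$ and $G$. Natural transformations between such functors are
linear.
\end{lem}

\begin{proof}
The vector space operations of $V$ are linear maps between powers of $V$,
and the axioms are commutative diagrams of such maps. Applying $G$ gives a
linear structure on $G(V)$, respected by each $G(f)$ and by natural
transformations. As $f+g$ is $(f,g)$ followed by addition, and $\lambda f$ is
$f$ followed by multiplication by $\lambda$, the map $G(f)$ depends linearly
on $f$. Viewing $v\in V$ as a map $k\to V$, we obtain a natural map
$G(k)\otimes V\to G(V)$, namely $t\otimes v\mapsto G(v)(t)$. It is bijective
for $V=k$, and both sides preserve finite products.
\end{proof}

By Lemma \ref{lem:rim} this applies to the set of isomorphism classes in
$\cD(k[V])$, whose value at $V=k$ is the {\bf tangent space} $T_{\cD}$.

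It also applies to automorphisms. Choose arrows $\iota:\zeta\to\zeta_V$ over
$k\to k[V]$, and write $\zeta_\epsilon$ when $V=k$. By (D2), a linear map
$V\to W$ lifts uniquely to an arrow $\zeta_V\to\zeta_W$ compatible with
$\iota$, and $\gamma\mapsto\gamma\iota$ identifies
$$\Aut(\zeta_V)=\Hom(\zeta,\zeta_V).$$
Since $\zeta_{V\oplus W}=\zeta_V\times\zeta_W$, this functor of $V$ preserves
finite products, so $\Aut(\zeta_\epsilon)$ is a vector space. (Its addition
is a homomorphism for composition and has the same neutral element, so the
two operations agree.) These are the linear structures used in \cite{Oss}.

For $L\in\Art(\Lambda,k)$, call a functor $G$ from $\Art(L,k)$ to sheaves of
sets {\bf homogeneous} if $G(k)$ is the final sheaf and $G$ preserves the
fiber products $B_1\times_B B_2$ with $B_2\to B$ onto.

\begin{lem}\label{lem:torsor}
Let $G$ be homogeneous, $B'\to B$ a small extension in $\Art(L,k)$ with
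kernel $J$, and $\cP$ the fiber of $G(B')\to G(B)$ over a global section. Then
$G(k[\epsilon])\otimes J$ acts on $\cP$, naturally in $G$ and in the
extension. If $\cP$ has sections locally, it is a torsor.
\end{lem}

\begin{proof}
The map $\sigma:B'\times_k k[J]\to B'$ given by $(y,\bar y+j)\mapsto y+j$ is
an action of the group object $k[J]$ of $\Art(L,k)$ on $B'$, natural in the
extension. Moreover
$$(\mathrm{pr}_1,\sigma):B'\times_k k[J]\to B'\times_B B'$$
is an isomorphism. Applying $G$ gives an action of
$G(k[J])=G(k[\epsilon])\otimes J$ on $G(B')$ for which
$G(B')\times G(k[J])\to G(B')\times_{G(B)}G(B')$ is an isomorphism.
\end{proof}

\subsection{Frames}\label{sec:frames}

A frame of $b$ will be an arrow to $b$ from a fixed source. To reach
deformations which are not trivial, we include in the source a basis of
first-order deformations.

Choose objects $u_i\in\cD(k[\epsilon])$ whose classes form a basis of
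$T_{\cD}$. For each finite set $E$ of indices put $u_E=\prod_{i\in E}u_i$.
This object lies over $k[k^E]$, and $u_\emptyset=\zeta$. If $a\in\cD(L)$, then
$a\times u_E$ lies over $L\times_k k[k^E]$, which is an $L$-algebra through
$\lambda\mapsto(\lambda,\bar\lambda)$.

\begin{defn}
Let $a\in\cD(L)$, $B\in\Art(L,k)$ and $b\in\cD(B)$. An {\bf $a$-frame} of $b$
is an element of
$$\Fr_a(b)=\varinjlim_E\Hom_L(a\times u_E,\,b).$$
Here $\Hom_L$ denotes arrows lying over $L$-algebra maps, and the transition
maps come from the projections $u_{E'}\to u_E$ for $E\subseteq E'$.
\end{defn}

The limit is there only because $T_{\cD}$ may have infinite dimension.
Taking $E=\emptyset$, an arrow $a\to b$ over the structure map $L\to B$ is a
frame. Frames can be composed with arrows over $L$-algebra maps. Since
directed limits commute with fiber products, $\Fr_a$ preserves the fiber
products of Lemma \ref{lem:rim} when the ring maps are $L$-linear. Also
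$\Fr_a(\zeta)$ is a point.

\begin{lem}\label{lem:first}
Let $t\in\cD(k[V])$.
\begin{enumerate}
\item[(i)] The projections $a\times u_E\to u_E$ induce a bijection
$\Fr_\zeta(t)\to\Fr_a(t)$.
\item[(ii)] $\Fr_\zeta(t)$ is not empty.
\item[(iii)] $\Hom(\zeta,\zeta_\epsilon)\to\Fr_\zeta(\zeta_\epsilon)$ is
bijective.
\end{enumerate}
\end{lem}

\begin{proof}
An $L$-algebra map $L\times_k k[k^E]\to k[V]$ kills $\fm_L$, so it factors
uniquely through $k[k^E]$. Thus (i) follows from (D2).

Maps $k[k^E]\to k[\epsilon]$ correspond to linear forms $\ell=(\ell_i)$ on
$k^E$, and by Lemma \ref{lem:linear} the class of $\ell_*u_E$ is
$\sum\ell_i[u_i]$. Since the $[u_i]$ span, every object over $k[\epsilon]$
receives an arrow from some $u_E$. A general $t$ is a finite product of such
objects, which proves (ii). Since the $[u_i]$ are independent, every arrow
$u_E\to\zeta_\epsilon$ lies over $\ell=0$. By (D2) it factors uniquely
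through $u_E\to\zeta$, which proves (iii).
\end{proof}

\begin{lem}\label{lem:extend}
Let $b\to\theta$ lie over a small extension $B'\to B$ in $\Art(L,k)$. Every
frame of the form $a\to\theta$ is the image of an $a$-frame of $b$.
\end{lem}

\begin{proof}
Let $J$ be the kernel and $f:L\to B'$ the structure map. The isomorphism of
$L$-algebras
$$L\times_k k[J]\to L\times_B B',\qquad
(\lambda,\bar\lambda+j)\mapsto(\lambda,f(\lambda)+j),$$
commutes with the projections to $L$. By Lemma \ref{lem:rim} it is therefore
covered by an isomorphism $a\times t\cong a\times_\theta b$ commuting with
the projections to $a$, for some $t\in\cD(k[J])$. Choose $u_E\to t$ by Lemma
\ref{lem:first}(ii). The required frame is
\[
a\times u_E\to a\times t\cong a\times_\theta b\to b.\qedhere
\]
\end{proof}

\section{Geometric deformation stacks}

We now apply the preceding construction at every point of a scheme $X$ over
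$k$, and deduce the two theorems.

\subsection{Definitions and basic properties}\label{sec:gd-defs}

We first recall the remaining definitions from \cite{Oss}.

\begin{defn}
A {\bf gd-stack} on $X$ is a category $\cS$ fibered in groupoids over
$\Zar(X)\times\Art(\Lambda,k)^{\mathrm{opp}}$ such that each $\cS(-,A)$ is a
stack for the Zariski topology and each $\cS(U,-)$, with arrows reversed, is
a deformation stack. We write $T(U)$ for the tangent space of $\cS(U,-)$, and
put $T_{\cS}=T(X)$. The sheafification of $T$ is $\cT$, and $\cA$ is the
sheaf $U\mapsto\Aut(\zeta_\epsilon|_U)$.
\end{defn}

Both are sheaves of vector spaces by Lemma \ref{lem:linear}. In the next
definition, $A'\to A$ runs over small extensions, $I$ is the kernel, and
$\vp$ runs over morphisms from $A'\to A$ to small extensions $B'\to B$. A
{\bf lift} of an object $\eta$ over $A$ is an arrow $\eta'\to\eta$ over
$A'\to A$.

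\begin{defn}\label{def:obs}
A {\bf local obstruction sheaf} is a sheaf $\cOb$ of vector spaces, with an
element $o_1(\eta,A')\in\cOb(U)\otimes I$ for each $\eta\in\cS(U,A)$, which
vanishes exactly when $\eta$ lifts locally on $U$. These elements must be
compatible with restriction and satisfy
$o_1(\eta|_B,B')=(1\otimes\vp)\,o_1(\eta,A')$.

A {\bf successive obstruction theory} with values in $V_1,\dots,V_n$ assigns
to each $A'\to A$ and $\eta\in\cS(X,A)$ an index $m$ and an element
$\ob\in V_m\otimes I$, nonzero if $m<n$, such that $\eta$ lifts exactly when
$m=n$ and $\ob=0$. If $m=n$ or $(1\otimes\vp)\ob\neq0$, then
$(1\otimes\vp)\ob$ must be the element assigned to $(\eta|_B,B')$. Otherwise
the index assigned to $(\eta|_B,B')$ must exceed $m$.
\end{defn}

For $x\in X$, let $\cS_x$ be the category of objects defined near $x$, with
germs of arrows as its arrows. Each instance of (D1)--(D4) involves finitely
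many objects, arrows and equalities, and so can be checked on a neighborhood
of $x$. Hence $\cS_x$ is a deformation stack. We choose objects $u_i$ in each
$\cS_x$ once and for all, independently for different $x$.

\begin{defn}
Let $L\in\Art(\Lambda,k)$, and let $a=(a_x)_{x\in X}$ be any family of
objects $a_x\in\cS_x(L)$. For $B\in\Art(L,k)$, a {\bf framed object} over
$(U,B)$ is an object $b\in\cS(U,B)$ together with an $a_x$-frame of its germ
$b_x$ for every $x\in U$. A {\bf framed arrow} is an arrow over an
$L$-algebra map which carries the given frames to the given frames. We write
$\cF_a(B)(U)$ for the set of isomorphism classes of framed objects over
$(U,B)$.
\end{defn}

For $g:B\to B'$, frame $g_*b$ by composing with $b\to g_*b$. This makes
$\cF_a$ a functor from $\Art(L,k)$ to presheaves, and $\cF_a(g)$ sends $[b]$
to $[b']$ exactly when there is a framed arrow $b\to b'$ over $g$.

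\begin{prop}\label{prop:rigid}
Each $\cF_a(B)$ is a sheaf, and $\cF_a$ is homogeneous.
\end{prop}

\begin{proof}
Arrows $b\to b'$ over a given $g$ correspond to isomorphisms $g_*b\cong b'$,
so they form a sheaf. By (D2), the germ of such an arrow is determined by its
composite with a frame. Hence \emph{there is at most one framed arrow
$b\to b'$ over $g$}.

It follows that local framed isomorphisms agree on overlaps, and so glue. It
also follows that if framed objects on an open cover are isomorphic on
overlaps, then these isomorphisms satisfy the cocycle condition. The objects
therefore glue, and the result inherits a frame at each point. Thus
$\cF_a(B)$ is a sheaf.

The sheaf $\cF_a(k)$ is final because $\zeta$ is final. A section of
$\cF_a(B_1)\times_{\cF_a(B)}\cF_a(B_2)$ is represented by framed arrows
$b_1\to b\leftarrow b_2$. Put $d=b_1\times_b b_2$. By Lemma \ref{lem:rim},
$d_x$ is the fiber product of the germs, so $d$ has unique frames making both
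projections framed. Suppose $d'$ over $B_1\times_B B_2$ also has framed
arrows to $b_1$ and $b_2$ over the projections. Their composites to $b$ agree
by the uniqueness above. They therefore define an isomorphism $d'\to d$,
which is framed by the uniqueness of the frames on $d$. So our section has
exactly one preimage in $\cF_a(B_1\times_B B_2)$.
\end{proof}

Taking $L=k$ and $a_x=\zeta$, we obtain the sheaf of vector spaces
$$\cF=\cF_\zeta(k[\epsilon]).$$
Lemmas \ref{lem:first}(i) and \ref{lem:linear} give, for \emph{every} family
$a$, identifications
\begin{equation}\label{eq:tangent}
\cF_a(k[V])=\cF_\zeta(k[V])=\cF\otimes V,
\end{equation}
natural in $V$. Finally, let $\cC$ be the flasque sheaf
$\cC(U)=\prod_{x\in U}\cA_x$.

\subsection{Proof of the main theorems}

We establish the two facts about $\cF$ announced in the introduction.

\begin{prop}\label{prop:sequence}
There is an exact sequence of presheaves of $k$-vector spaces
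$$0\to\cA\to\cC\to\cF\to T\to0.$$
\end{prop}

\begin{proof}
For each $U$ and $V$ we have maps
\begin{multline*}
\Hom(\zeta|_U,\zeta_V|_U)\to\prod_{x\in U}\Hom_{\cS_x}(\zeta,\zeta_V)\\
\to\cF_\zeta(k[V])(U)\to\cS(U,k[V])/{\cong}.
\end{multline*}
The first takes germs, the second regards a family of germs as frames on
$\zeta_V|_U$, and the third forgets the frames. They are natural
transformations of product-preserving functors of $V$, so they are linear by
Lemma \ref{lem:linear}. Setting $V=k$ gives the sequence. The zero of $T(U)$
is the class of $\zeta_\epsilon$, and the zero of $\cF(U)$ is the class of
$\zeta_\epsilon$ with all frames equal to $\iota$.

The first map is injective because $\cA$ is a sheaf, and the last is onto by
Lemma \ref{lem:first}(ii). By Lemma \ref{lem:first}(iii), the ways of framing
$\zeta_\epsilon|_U$ correspond bijectively to the elements $(\gamma_x)$ of
$\cC(U)$, the frame at $x$ being $\gamma_x\iota$. This gives exactness at
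$\cF$. The framed object so obtained is isomorphic to zero exactly when some
automorphism of $\zeta_\epsilon|_U$ has germs $\gamma_x$. This gives
exactness at $\cC$.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $A'\to A$ be small with kernel $I$, and suppose that $\eta\in\cS(X,A)$
lifts locally. There is a class
$$o(\eta,A')\in H^1(X,\cF)\otimes I$$
which vanishes exactly when $\eta$ lifts. For every morphism $\vp$ to a small
extension $B'\to B$, we have $o(\eta|_B,B')=(1\otimes\vp)\,o(\eta,A')$.
\end{prop}

\begin{proof}
Take $L=A'$, and choose a lift $a_x\to\eta_x$ in $\cS_x$ for every $x$. These
arrows frame $\eta$, so they define a global section $\eta^a$ of $\cF_a(A)$.
Let $\cP_a$ be the fiber of $\cF_a(A')\to\cF_a(A)$ over $\eta^a$. A section
of $\cP_a$ over $U$ gives a lift of $\eta|_U$. Conversely, by Lemma
\ref{lem:extend}, any lift of $\eta|_U$ can be framed so as to give a section
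of $\cP_a$. By Proposition \ref{prop:rigid}, Lemma \ref{lem:torsor} and
\eqref{eq:tangent}, $\cP_a$ is therefore a torsor under $\cF\otimes I$, and
it has a global section exactly when $\eta$ lifts. We set
$$o(\eta,A')=[\cP_a]\in H^1(X,\cF\otimes I)=H^1(X,\cF)\otimes I.$$

We prove functoriality and independence of $a$ together. Let $J$ be the
kernel of $B'\to B$ and put $\theta=\eta|_B$. This object lifts locally, by
pushing forward local lifts of $\eta$. Choose \emph{any} lifts
$c_x\to\theta_x$, with associated torsor $\cP_c$. View $B'$ and $B$ as
$A'$-algebras through $\vp$. Let $\theta^a$ be the image of $\eta^a$ in
$\cF_a(B)$, and let $\cP'$ be the fiber of $\cF_a(B')\to\cF_a(B)$ over
$\theta^a$. We construct maps of torsors
$$\cP_a\longrightarrow\cP'\longleftarrow\cP_c.$$

The first is induced by $\cF_a(\vp)$. By Lemma \ref{lem:torsor} it is
equivariant for $1\otimes\vp:\cF\otimes I\to\cF\otimes J$.

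For the second, Lemma \ref{lem:extend} provides an $a_x$-frame $g_x$ of $c_x$
whose image is the frame $a_x\to\eta_x\to\theta_x$. For large $E$ we obtain
arrows
$$(g_x,\mathrm{pr}_2):a_x\times u_E\to c_x\times u_E.$$
Composition with these turns $c_x$-frames into $a_x$-frames, and so defines a
natural transformation $\cF_c\to\cF_a$ of functors on $\Art(B',k)$. It sends
$\theta^c$ to $\theta^a$ by the choice of $g_x$. It induces the identity of
$\cF$ under \eqref{eq:tangent}, since our arrows commute with the projections
to $u_E$. By Lemma \ref{lem:torsor} it restricts to a map of
$\cF\otimes J$-torsors $\cP_c\to\cP'$.

Hence $[\cP_c]=[\cP']=(1\otimes\vp)[\cP_a]$. When $\vp$ is the identity, this
says that $[\cP_a]$ does not depend on the chosen lifts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-desc}]
Let $\cQ$ be the quotient sheaf $\cC/\cA$. Since $\cC$ is flasque,
$$\cQ(X)/\cC(X)=H^1(X,\cA),\qquad H^1(X,\cQ)=H^2(X,\cA),$$
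where again we write quotients for cokernels. By Proposition
\ref{prop:sequence} we have $\cF(X)/\cC(X)=T_{\cS}$, and sheafifying that
proposition gives an exact sequence $0\to\cQ\to\cF\to\cT\to0$. Take its long
exact sequence, and divide the first two terms by the image of $\cC(X)$. The
result is
\begin{multline}\label{eq:long}
0\to H^1(X,\cA)\to T_{\cS}\to H^0(X,\cT)\to H^2(X,\cA)\\
\to H^1(X,\cF)\to H^1(X,\cT).
\end{multline}
This proves the first assertion.

Now let $A'\to A$ be small with kernel $I$, and let $\eta\in\cS(X,A)$. We are
given $o_1\in H^0(X,\cOb)\otimes I$. If $o_1=0$, the class $o$ of Proposition
\ref{prop:obstruction} is defined, and we let $o_2$ be its image in
$H^1(X,\cT)\otimes I$. If also $o_2=0$, then by \eqref{eq:long} the class $o$
comes from a unique
$$o_3\in\bigl(H^2(X,\cA)/H^0(X,\cT)\bigr)\otimes I.$$
Let $\ob$ be the first nonzero $o_m$, or $o_3$ if all three vanish. Then
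$\eta$ lifts exactly when $m=3$ and $\ob=0$. By the functoriality of $o_1$
and $o$, whenever $o_j$ is defined for $(\eta,A')$ it is also defined for
$(\eta|_B,B')$, and there it equals $(1\otimes\vp)o_j$. This gives the
functoriality required by Definition \ref{def:obs}.
\end{proof}

The passage to hulls follows known lines. Part (i) goes back to
\cite[2.15]{Sch} and \cite[2.7]{Rim}. Part (iii) is the standard bound on the
number of relations, for which \cite{Oss} credits Mori and follows
\cite[2.A.11]{HL}; we use it in the dual form of \cite[\S 1.6]{Maz}.

\begin{proof}[Proof of Theorem \ref{main-rep}]
(i) Let $B_2\to B$ be onto. By (D4), the fiber of \eqref{eq:schl} over
$([b_1],[b_2])$ is the set of orbits of $\Aut(b_1)\times\Aut(b_2)$ on the
nonempty set $\Isom(b_1|_B,b_2|_B)$. This gives (H1), and with (D3) it gives
(H2). There is just one orbit if $\Aut(b_1)\to\Aut(b_1|_B)$ is onto.
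Conversely, when $b_1=b_2$ the orbit of the identity is the image of that
map. The criterion for (H4) follows.

(ii) Coherent sheaves on a proper scheme have finite-dimensional cohomology.
So $d=\dim T_{\cS}$ is finite by \eqref{eq:long}, and Schlessinger's theorem
applies.

(iii) The bijection $h_R(k[\epsilon])\to T_{\cS}$ is linear by Lemma
\ref{lem:linear}. We may therefore write $R=P/N$, where
$P=\Lambda[[z_1,\dots,z_d]]$ has maximal ideal $\fm$ and
$N\subseteq\fm^2+\fm_\Lambda P$. By Nakayama's lemma, $N$ is generated by
$r=\dim_k N/\fm N$ elements. We claim that
\begin{equation}\label{eq:relations}
r\leq h^0(X,\cOb)+h^1(X,\cF).
\end{equation}
By the Artin--Rees lemma, choose $n\geq1$ with $N\cap\fm^n\subseteq\fm N$.
Then
$$A'=P/(\fm N+\fm^n)\to A=P/(N+\fm^n)$$
is small, with kernel $I\cong N/\fm N$. Let $\eta$ represent the class in
$F(A)$ given by the quotient map $R\to A$.

Suppose $\ell\in I^*$ and $\eta$ lifts to $A'/\ker\ell$. By smoothness,
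$R\to A$ lifts to $A'/\ker\ell$. The resulting map $P\to R\to A'/\ker\ell$
agrees with the quotient map modulo $I/\ker\ell$. Their difference vanishes
on $\Lambda$ and on $\fm^2$, hence on $N$. So the quotient map kills $N$,
which forces $\ell=0$.

Let $W\subseteq I^*$ consist of those $\ell$ with
$(1\otimes\ell)\,o_1(\eta,A')=0$. Its codimension is at most $h^0(X,\cOb)$.
If $K\subseteq I$ is its annihilator, then $o_1(\eta,A'/K)=0$, so we have a
class
$$o(\eta,A'/K)\in H^1(X,\cF)\otimes I/K=\Hom\bigl(W,H^1(X,\cF)\bigr).$$
If $\ell$ is in the kernel of this map, then $o(\eta,A'/\ker\ell)=0$ by
functoriality, so $\ell=0$ by the previous paragraph. Thus
$\dim W\leq h^1(X,\cF)$, proving \eqref{eq:relations}.

Combining this with \eqref{eq:long}, we find $r\leq e$, where
$$e=h^0(X,\cOb)+h^1(X,\cT)+\bigl(d+h^2(X,\cA)-h^1(X,\cA)-h^0(X,\cT)\bigr).$$
Since $\dim P=\dim\Lambda+d$, Krull's theorem gives
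$$d-e\leq d-r\leq\dim R-\dim\Lambda\leq d,$$
and these are the asserted bounds. If $d-e=\dim R-\dim\Lambda$, then $N$ is
generated by $\dim P-\dim R$ elements, so $R$ is a complete intersection when
$\Lambda$ is regular. Under the last hypothesis $e=0$, so $R=P$.
\end{proof}

\begin{rem}
The maps and obstructions of Theorem \ref{main-desc} do not depend on the
objects $u_i$. Given a second choice $u'_j$, Lemma \ref{lem:first}(ii) gives
each $u_i$ an arrow from some $u'_{E'}$. Composing with these defines natural
transformations $\cF_a\to\cF'_a$, which respect \eqref{eq:tangent}, the
underlying objects, and the frames with $E=\emptyset$. The induced map
$\cF\to\cF'$ is therefore the identity on $\cQ$ and on $\cT$, and it carries
$o$ to $o'$.
\end{rem}

\subsection{Special cases and examples}

Call $\cS$ {\bf locally unobstructed} if $0$ is a local obstruction sheaf. In
the two extreme cases the sheaf $\cF$ is easy to describe.

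\begin{ex}
Let $\cS$ be locally unobstructed. If $\cA=0$, then $\cC=0$ and
$\cF=T=\cT$. The tangent space is $H^0(X,\cT)$, and obstructions lie in
$H^1(X,\cT)$.

If instead $\cT=0$, as for smooth varieties or vector bundles, there are no
objects $u_i$. A frame is then just an isomorphism $a_x|_B\cong b_x$, and
$\cF=\cC/\cA$. The tangent space is $H^1(X,\cA)$, and obstructions lie in
$H^1(X,\cF)=H^2(X,\cA)$.
\end{ex}

The introduction of \cite{Oss} suggests that the tangent and obstruction
spaces of a locally unobstructed problem should be hypercohomology groups of
a two-term complex. Our construction supplies such a complex of sheaves of
$k$-vector spaces. We do not claim that its terms are coherent.

\begin{cor}
Let $\cS$ be locally unobstructed, and let $K^\bullet$ be the complex
$\cC\to\cF$ in degrees $0$ and $1$. Its cohomology sheaves are $\cA$ and
$\cT$, we have $T_{\cS}=\mathbb H^1(X,K^\bullet)$, and
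$\mathbb H^2(X,K^\bullet)$ is an obstruction space for $\cS$.
\end{cor}

\begin{proof}
As $\cC$ is flasque, $\mathbb H^1(X,K^\bullet)=\cF(X)/\cC(X)$ and
$\mathbb H^2(X,K^\bullet)=H^1(X,\cF)$. Apply Propositions
\ref{prop:sequence} and \ref{prop:obstruction}.
\end{proof}

\end{document}
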